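\documentclass[amsmath,amssymb,aps,prb,onecolumn,10pt]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rms}[1]{\Vert #1\Vert_{\rm rms}}

\begin{document}

\title{Exact bounds on the dynamics of monitored fermions: Density correlations, purification time, and the localized phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact bounds on the dynamics of lattice fermions with hopping $J$ whose site occupations are measured projectively at a rate $\gamma$. No replicas or continuum approximations are used. The laws $\C(q,T)=gq\coth(vqT)$ and $gq\tanh(vqT)$ for the density correlation function were recently obtained for weakly monitored free fermions from the Gaussian approximation to a nonlinear sigma model. We prove that they are upper bounds for every measurement rate, time, wave vector, system size, and dimension, and for arbitrary potentials and density-density interactions. Steady-state charge fluctuations therefore never exceed the area$\times$log law with its bare coefficient. For free fermions we prove a matching lower bound, which establishes both laws and the ballistic-to-diffusive crossover in a parametrically broad time window at small $\gamma$. We further show that the purification time never exceeds $L^d/2\gamma$. Finally, we prove that free fermions are localized for $\gamma>8dJ$: correlations decay exponentially, the entanglement entropy obeys an area law, and the purification time is bounded independently of $L$.
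\end{abstract}

\maketitle

\section{Introduction}

Local measurements remove the quantum correlations that unitary evolution builds up, and the balance between the two can produce a measurement-induced phase transition (MIPT) \cite{Li,Skinner}. For free fermions with a conserved charge, the present understanding rests on a replica nonlinear sigma model (NLSM) \cite{P23,P24,Chahine,Fava}. In $d=1$ spatial dimension it predicts an area law for the entanglement at any measurement rate $\gamma$. For $d>1$ it predicts a MIPT between a localized, area-law phase and a delocalized phase with area$\times$log scaling.

Poboiko and Mirlin \cite{PM} extended this theory to a finite evolution time $T$. Treating the NLSM with coupling $g$ and velocity $v$ in the Gaussian approximation, they found the connected density correlation function
\begin{equation}
\C(q,T)\simeq gq\coth(vqT),\qquad \C(q,T)\simeq gq\tanh(vqT)
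\label{eq:PM}
\end{equation}
for a maximally mixed and a maximally disentangled initial state, respectively. They also argued, and checked numerically in $d=2$, that the purification time $T^*$ of a system of size $L$ scales as $L^d$ in the delocalized phase, as $L$ at the MIPT, and as $L^0$ in the localized phase.

These predictions use a replica limit. Equation~\eqref{eq:PM} also requires rare measurements, long wavelengths, and times $1/\gamma\ll T\ll T^*$. Related results have a similar status. The ballistic-to-diffusive crossover has been computed with loop corrections neglected \cite{P23,Niederegger,Chakrabarty}, and interacting systems have been treated by replica field theory and hydrodynamics \cite{Barratt,Guo,GMV}. Exact results are available mainly for models without spatial structure. Fidkowski, Haah, and Hastings \cite{FHH} proved that a free-fermion measurement lowers the entropy on average by at least an amount of the order of the squared entropy density, which gives a $1/T$ decay and excludes a volume law. Xiao, Ohtsuki, and Kawabata \cite{XOK} solved a model with Haar-random single-particle unitaries and found a purification time linear in the number of sites. For the lattice Hamiltonian model, we know of no rigorous result on the $q$ dependence of the correlations and no proof that the localized phase exists.

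Our aim is to determine which parts of this picture hold exactly. What remains of Eq.~\eqref{eq:PM} when measurements are frequent, times are long, or the fermions interact? Can its error be controlled? What can be proved about $T^*$?

In Sec.~\ref{sec:model} we define the model and derive an inequality based on estimating the density from the measurement record. In Sec.~\ref{sec:corr} we use it to show that Eq.~\eqref{eq:PM} is an upper bound for all parameters and all density-density interactions, Eq.~\eqref{eq:upper}. We then show that weakly monitored free fermions saturate this bound, Eqs.~\eqref{eq:twosided} and \eqref{eq:kinlower}. Section~\ref{sec:T} gives a general bound on $T^*$, Eq.~\eqref{eq:Tgeneral}, and a proof of localization above an explicit rate, Eqs.~\eqref{eq:locT}--\eqref{eq:locS}. We do not prove that the delocalized phase exists. This and other open problems are discussed in Sec.~\ref{sec:summary}.

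\section{Model and initial conditions}
\label{sec:model}

We consider a periodic hypercubic lattice with $N=L^d$ sites, $L\ge3$, and the Hamiltonian
\begin{equation}
H=-J\sum_{\langle xy\rangle}\left(\psi_x^\dagger\psi_y+\text{H.c.}\right)+W .
\label{eq:H}
\end{equation}
Here $J>0$, and $W$ is any real function of the occupation numbers $n_x$. It may contain disorder and interactions of any strength and range. The model of Ref.~\cite{PM} has $W=0$. On each site, $\sigma_x=2n_x-1$ is measured projectively at the times of an independent Poisson process of rate $\gamma$. The outcomes $s=\pm1$ follow the Born rule. The evolution runs from $t=0$ to $t=T$, and $\rho_t$ is the state conditioned on the record. An overbar denotes the average over records and initial states. We use the abbreviations
\begin{equation}
v=\sqrt2J,\qquad \ell_0=\frac{v}{2\gamma},\qquad g=\frac{v}{4\gamma},\qquad
\tilde q^{\,2}=\sum_{\mu=1}^d4\sin^2\frac{q_\mu}{2},\qquad w=v\tilde q .
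\end{equation}
The first three coincide with the bare NLSM parameters of Ref.~\cite{PM}. Our main object is
\begin{equation}
\C(q,T)=\frac1N\sum_{xy}\cos[q\cdot(x-y)]\;\overline{\C_{xy}},\qquad
\C_{xy}=\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle ,
\end{equation}
with expectation values taken in $\rho_T$. The charge variance of a region $A$ is $\C_A^{(2)}=\sum_{x,y\in A}\C_{xy}$, and $\C^{(2)}$ is that of the whole system.

We call an ensemble of initial states \emph{unbiased} if $\overline{\rho_0}=2^{-N}\mathbb I$. The averaged evolution preserves the identity, so that $\overline{\rho_t}=2^{-N}\mathbb I$ at all times. The three types of initial state studied in Ref.~\cite{PM} are represented by the following unbiased ensembles:
\begin{itemize}
\item[(a)] the maximally mixed state;
\item[(b)] a uniformly random bitstring in real space (maximally disentangled state);
\item[(c)] a uniformly random bitstring in momentum space (volume-law pure state).
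\end{itemize}
Many non-Gaussian ensembles, such as Haar-random states, are unbiased as well. We set $\kappa=0$ for ensemble (b) and $\kappa=1$ for every other unbiased ensemble.

\paragraph{Linear estimator.}
The variance of an observable is at most its mean squared deviation from any estimate computed from the record. We take the estimate to be linear in the outcomes, as in a Kalman-Bucy filter \cite{KB}. Such filters are exact for monitored free bosons \cite{Minoguchi,Barberena}, and classical estimators were used to bound post-measurement averages in Refs.~\cite{McGinley,Garratt}. For fermions the linear filter is not optimal, but its error can be calculated exactly.

For operators we use the scalar product $\langle O,O'\rangle=2^{-N}\Tr O^\dagger O'$, and we define
\begin{equation}
\D_xO=\tfrac12(O-\sigma_xO\sigma_x),\qquad \E(O)=\gamma\sum_x\Vert\D_xO\Vert^2 .
\end{equation}
The map $\D_x$ is the orthogonal projector onto operators that anticommute with $\sigma_x$. Choose real deterministic functions $f_x(t)$, and let the Hermitian operator $O_t$ obey
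\begin{equation}
\partial_tO=-i[H,O]+\gamma\sum_x\left(\D_xO+f_x\sigma_x\right).
\label{eq:O}
\end{equation}
Our estimate of $O_t$ is $X_t=\Tr(\rho_0O_0)+\sum_{t_i\le t}f_{x_i}(t_i)s_i$, where the sum runs over the measurements $(x_i,t_i,s_i)$.

Put $\tilde O=O-X$ and consider the error $\Tr\rho_t\tilde O^2$. Between measurements, its derivative is the expectation value of $\{\tilde O,\partial_tO+i[H,O]\}$. A measurement at $x$, with projectors $\Pi_s=(1+s\sigma_x)/2$, changes the error on average by the expectation value of
\begin{equation}
\sum_s\Pi_s(\tilde O-f_xs)^2\Pi_s-\tilde O^2=-\{\tilde O,\D_xO+f_x\sigma_x\}+2(\D_xO)^2+f_x^2 .
\end{equation}
This identity follows by splitting $\tilde O$ into the parts that commute and anticommute with $\sigma_x$. After multiplication by $\gamma$ and summation over $x$, the anticommutators cancel against the unitary term because of Eq.~\eqref{eq:O}. The remaining operator does not depend on the record, so its average involves only $\overline{\rho_t}=2^{-N}\mathbb I$. Hence, for any unbiased ensemble,
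\begin{equation}
\overline{\Var_{\rho_T}O_T}\;\le\;\overline{\Tr\rho_T\tilde O_T^2}\;=\;\overline{\Var_{\rho_0}O_0}+\int_0^Tdt\,\Big[2\E(O_t)+\gamma\sum_xf_x^2\Big].
\label{eq:estimator}
\end{equation}

\section{Dynamics of quantum correlations}
\label{sec:corr}

\subsection{Upper bound for arbitrary measurement rate}
\label{sec:upper}

We will show that, for every unbiased ensemble and all $W,\gamma,d,L,q,T$,
\begin{equation}
\C(q,T)\le\frac{\C_{\rm diff}}{1+2\,\C_{\rm diff}},\qquad
\C_{\rm diff}(q,T)=\begin{cases}g\tilde q\coth(v\tilde qT),&\kappa=1,\\ g\tilde q\tanh(v\tilde qT),&\kappa=0.\end{cases}
\label{eq:upper}
\end{equation}
Since $\tilde q\le|q|$ and $\C_{\rm diff}$ increases with $\tilde q$, the expressions \eqref{eq:PM} are themselves upper bounds.

The quantity $4\C$ is the sum of the averaged variances of $\sigma_\phi=\sum_x\phi_x\sigma_x$ for $\phi=N^{-1/2}\cos(q\cdot x)$ and $\phi=N^{-1/2}\sin(q\cdot x)$. Both are eigenfunctions of the lattice Laplacian, and their squared norms add up to one. It is therefore enough to bound $\overline{\Var\sigma_\phi}$ for a real $\phi$ with $\sum_x\phi_x^2=1$ and $\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2=\tilde q^{\,2}$.

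We solve Eq.~\eqref{eq:O} backward from $O_T=\sigma_\phi$ with $f_x=f(t)\phi_x$, and write
\begin{equation}
O_t=u(t)\sigma_\phi+B_t,\qquad\langle\sigma_\phi,B_t\rangle=0,\qquad j=i[H,\sigma_\phi],\qquad b(t)=\langle j,O_t\rangle .
\end{equation}
The final values are $u(T)=1$ and $B_T=0$.

\paragraph{Current.}
The term $W$ commutes with $\sigma_\phi$ and drops out of $j$. Thus $j$ is a combination of the orthogonal operators $\psi_x^\dagger\psi_y$, each of squared norm $1/4$, with coefficients of modulus $2J|\phi_x-\phi_y|$. This gives $\Vert j\Vert=w$. Each of these operators anticommutes with exactly two of the $\sigma_x$, so $\sum_x\D_xj=2j$ and $\sum_x\Vert\D_xj\Vert^2=2w^2$. The Cauchy-Schwarz inequality applied to $b=\frac12\sum_x\langle\D_xj,\D_xO\rangle$ yields
\begin{equation}
b^2\le\frac{w^2}{2\gamma}\,\E(O).
\label{eq:b}
\end{equation}
Estimates of this type are familiar from the theory of lattice gases \cite{KV}.

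\paragraph{Initial condition.}
For any unbiased ensemble, $\overline{\Var O_0}\le\Vert O_0\Vert^2$. For ensemble (b) we can also subtract the squared norm of the part of $O_0$ that is diagonal in the bitstring basis. This part contains $u(0)\sigma_\phi$. In both cases,
\begin{equation}
\overline{\Var_{\rho_0}O_0}\le\kappa\,u(0)^2+\Vert B_0\Vert^2 .
\label{eq:init}
\end{equation}
The values $\kappa=1$ and $\kappa=0$ are the microscopic counterparts of the absorbing and reflecting NLSM boundary conditions of Ref.~\cite{PM}.

\paragraph{Choice of the filter.}
Equation~\eqref{eq:O} gives $\dot u=b+\gamma f$ and $\partial_t\Vert O\Vert^2=2\E+2\gamma fu$. It follows that $\partial_t\Vert B\Vert^2=2\E-2ub$, and so $\Vert B_0\Vert^2=\int_0^T(2ub-2\E)\,dt$. We insert Eq.~\eqref{eq:init} in Eq.~\eqref{eq:estimator}, add one more copy of the non-negative quantity $\Vert B_0\Vert^2$, and use Eq.~\eqref{eq:b}:
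\begin{equation}
\overline{\Var\sigma_\phi}\le\kappa\,u(0)^2+\int_0^Tdt\left[4ub-\frac{4\gamma}{w^2}b^2+\gamma f^2\right].
\end{equation}
At $q=0$ we have $b=0$, and the terms containing $b$ are absent.

We now choose $f=P(t)u$ with $P(0)=\kappa$, so that Eq.~\eqref{eq:O} remains a linear equation for $O$. Using $\partial_t(Pu^2)=(\dot P+2\gamma P^2)u^2+2Pub$, we find
\begin{equation}
\overline{\Var\sigma_\phi}\le P(T)+\int_0^Tdt\left[2(2-P)ub-\frac{4\gamma}{w^2}b^2-(\dot P+\gamma P^2)u^2\right].
\end{equation}
The integrand is minus a perfect square if
\begin{equation}
\dot P=\frac{w^2}{4\gamma}(2-P)^2-\gamma P^2 .
\end{equation}
With this choice, $4\C\le P(T)$. The substitution $P=4Y/(1+2Y)$ turns the equation into $\dot Y=(v/g)(g^2\tilde q^{\,2}-Y^2)$ with $Y(0)=\kappa/2$. Therefore
\begin{equation}
\C(q,T)\le\frac{Y}{1+2Y},\qquad
Y=g\tilde q\;\frac{\kappa+2g\tilde q\tanh wT}{2g\tilde q+\kappa\tanh wT}.
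\label{eq:Y}
\end{equation}
For $\kappa=0$ we have $Y=g\tilde q\tanh wT$, and for $\kappa=1$ we have $Y\le g\tilde q\coth wT$. This proves Eq.~\eqref{eq:upper}.

The total correction to Eq.~\eqref{eq:PM} thus has a definite sign, whether it comes from ballistic effects, localization, disorder, or interactions. In particular, the renormalized coupling $\C(q,\infty)/\tilde q$ never exceeds $g$. This agrees with the simulations of Ref.~\cite{PM}, where the fitted coupling was 20--30\% below the bare one.

\subsection{Charge fluctuations and entanglement}

At $q=0$, Eq.~\eqref{eq:Y} gives
\begin{equation}
\overline{\C^{(2)}(T)}\le\frac{L^d}{4(1+\gamma T)}<\frac{gL^d}{vT}.
\end{equation}
For Gaussian states, this special case is essentially the estimate of Ref.~\cite{FHH}.

Next, let $W$ and the ensemble be translation invariant, and let $A$ be a strip of size $L^{d-1}\times\ell_A$. We use $\C\le g\tilde q+\kappa g/vT$ for $q$ normal to the strip. The Fourier coefficients of $\tilde q=2|\sin(q/2)|$ are $-1/[\pi(r^2-1/4)]$, and they sum to zero. The contribution of $\tilde q$ is therefore a sum over pairs of sites with one site in $A$ and the other outside. Per unit cross section it is at most
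\begin{equation}
2\sum_{k=1}^{\ell_A}\sum_{r\ge k}\frac{1}{\pi(r^2-1/4)}=\frac4\pi\sum_{k=1}^{\ell_A}\frac1{2k-1}\le\frac2\pi\,[\ln(2\ell_A)+2].
\end{equation}
Hence, for all $L$ and $T$,
\begin{equation}
\overline{\C_A^{(2)}}\le\frac{2g}{\pi}L^{d-1}\,[\ln(2\ell_A)+2]+\kappa\,\frac{g|A|}{vT}.
\label{eq:strip}
\end{equation}
The coefficients of the logarithm and of the volume term are those obtained in the diffusive approximation in Ref.~\cite{PM}.

For Gaussian states, Eq.~\eqref{eq:strip} also limits the entanglement. Let $\lambda_i$ be the eigenvalues of $G_{xy}=\langle\psi_y^\dagger\psi_x\rangle$ restricted to $A$, so that $\C_A^{(2)}=\sum_i\lambda_i(1-\lambda_i)$. By convexity, the second R\'enyi entropy $-\sum_i\ln[1-2\lambda_i(1-\lambda_i)]$ is at most $4\ln2\;\C_A^{(2)}$. In the steady state it therefore grows no faster than $L^{d-1}\ln\ell_A$.

For the von Neumann entropy, mode $i$ contributes at most $m_i\ln(e/m_i)$, where $m_i=\min(\lambda_i,1-\lambda_i)\le2\lambda_i(1-\lambda_i)$. Concavity then gives $\overline{S_A}\le2\overline{\C_A^{(2)}}\ln\big(e|A|/2\overline{\C_A^{(2)}}\big)$. In the steady state this is $O(L^{d-1}\ln^2\ell_A)$.

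\subsection{Saturation of the bound for rare measurements}
\label{sec:lower}

We now take $W=0$ and one of the ensembles (a)--(c). For ensemble (c) we assume $q\ne0$, since its total charge is sharp and $\C(0,T)=0$ exactly.

Let $h$ be the hopping matrix and $U_t=e^{-iht}$. For $N\times N$ matrices we use the scalar product $(a,a')=N^{-1}\Tr a^\dagger a'$. We write $\Omega a=[h,a]$, and $\Pi a$ denotes the diagonal part of $a$. Let $V_q$ be the space of matrices with $a_{x+r,y+r}=e^{iq\cdot r}a_{xy}$. On this space, $\Pi$ is the projector onto the unit vector $e_q={\rm diag}(e^{iq\cdot x})$. We define an operator $R^0$ on $V_q$, and a function $\C_{\rm kin}$, by
\begin{equation}
\partial_tR^0=-i[\Omega,R^0]-4\gamma R^0+\gamma(1+R^0)\Pi(1+R^0),\qquad R_0^0=(1-\kappa)\Pi,\qquad
4\C_{\rm kin}=1-(e_q,R_T^0e_q).
\label{eq:riccati}
\end{equation}
This equation has the form of the one for the reflection matrix of a slab in radiative transfer \cite{Chandra}. It involves no expansion in $q\ell_0$ or $1/\gamma T$, and so describes the whole ballistic-to-diffusive crossover at finite $T$.

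Its accuracy is controlled by the spreading of a wave packet between measurements,
\begin{equation}
\delta=2\gamma\int_0^\infty dt\,e^{-\gamma t}\max_{x,y}|\langle x|U_t|y\rangle| .
\label{eq:delta}
\end{equation}
For $L\to\infty$ the amplitudes are products of Bessel functions $J_n(2Jt)$. These satisfy $|J_n(z)|\le|z|^{-1/3}$ uniformly in $n$ \cite{Landau}. Hence $\delta\le3(\gamma/J)^{1/3}$ for sufficiently large $L$, in every dimension.

In Appendices~\ref{app:riccati} and \ref{app:self} we prove that, with an absolute constant $c$,
\begin{gather}
0\le\C_{\rm kin}(q,T)-\C(q,T)\le c\,(1+\gamma T)^2\sqrt\delta ,
\label{eq:twosided}\\
\C_{\rm kin}(q,T)\ge\frac{\C_{\rm diff}(q,T)}{\big[1+(2+\sqrt{2d})\,\tilde q\ell_0\big]^2+1/\gamma T}.
\label{eq:kinlower}
\end{gather}
At fixed $v\tilde qT>0$, both $\C_{\rm diff}$ and $\tilde q\ell_0$ are of order $1/\gamma T$. Combining these inequalities with Eq.~\eqref{eq:upper}, we obtain for $\gamma T\ge1$
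\begin{equation}
\frac{\C(q,T)}{\C_{\rm diff}(q,T)}=1-O\!\left(\frac1{\gamma T}\right)-O\!\left((\gamma T)^3\sqrt\delta\right).
\end{equation}
The same holds at $q=0$ for ensemble (a). Equation~\eqref{eq:PM} is thus asymptotically exact for the microscopic model when $1\ll\gamma T\ll\delta^{-1/6}$. In particular, the prefactor $g$ in Eq.~\eqref{eq:upper} cannot be lowered by any constant factor.

\section{Purification time and the localized phase}
\label{sec:T}

Following Ref.~\cite{PM}, we start from the maximally mixed state and define $T^*$ through the typical charge variance,
\begin{equation}
\frac1{T^*}=\liminf_{T\to\infty}\left[-\frac1T\,\overline{\ln\C^{(2)}(T)}\right].
\end{equation}
For free fermions this is both the purification time and the charge-sharpening time. With interactions it is the latter.

\subsection{Arbitrary measurement rate}

For all $W$, $\gamma$, $d$, and $L$, we will show that
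\begin{equation}
T^*\le\frac{L^d}{2\gamma}=\frac{2gL^d}{v}.
\label{eq:Tgeneral}
\end{equation}
The scaling $T^*\sim gL^d/v$ predicted for the delocalized phase \cite{PM} is thus the slowest one possible. A sharpening time linear in the number of sites is also found in circuits \cite{Agrawal}. Our argument compares the likelihoods of different charges, as is done for repeated nondemolition measurements \cite{BB}.

Let $\pi_Q$ be the weight of the sector of charge $Q$ in $\rho_t$. These weights do not change between measurements. Let $p_Q(n)$ be the distribution of $n_x$ in sector $Q$. For $Q\ne Q'$ and $0<\alpha<1$, a measurement at $x$ multiplies $\pi_Q^{1-\alpha}\pi_{Q'}^{\alpha}$ on average by $\sum_np_Q(n)^{1-\alpha}p_{Q'}(n)^\alpha$.

Put $\Delta_x=\langle n_x\rangle_Q-\langle n_x\rangle_{Q'}$. We use H\"older's inequality and then Hoeffding's bound $\langle e^{zn}\rangle\le e^{z\langle n\rangle+z^2/8}$. With $z=4\Delta_x$, this gives
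\begin{equation}
\sum_np_Q^{1-\alpha}p_{Q'}^\alpha\le\langle e^{-\alpha zn_x}\rangle_Q^{1-\alpha}\langle e^{(1-\alpha)zn_x}\rangle_{Q'}^\alpha\le e^{-2\alpha(1-\alpha)\Delta_x^2}\le1-k_\alpha\Delta_x^2 ,
\end{equation}
where $k_\alpha=1-e^{-2\alpha(1-\alpha)}$. Since $\sum_x\Delta_x=Q-Q'$, we have $\sum_x\Delta_x^2\ge1/N$. The average of $\pi_Q^{1-\alpha}\pi_{Q'}^\alpha$ therefore decays at least at the rate $k_\alpha\gamma/N$.

For every $Q$ we have $\C^{(2)}\le N^2\sum_{Q'\ne Q}\pi_{Q'}$. We raise this to the power $\alpha$, multiply by $\pi_Q\le\pi_Q^{1-\alpha}$, and sum over $Q$:
\begin{equation}
\overline{[\C^{(2)}(T)]^\alpha}\le N^{2\alpha}\sum_{Q\ne Q'}\overline{\pi_Q^{1-\alpha}\pi_{Q'}^\alpha}\le N^{2\alpha}(N+1)\,e^{-k_\alpha\gamma T/N}.
\end{equation}
Jensen's inequality gives $1/T^*\ge k_\alpha\gamma/\alpha N$. The limit $\alpha\to0$ yields Eq.~\eqref{eq:Tgeneral}.

\subsection{Frequent measurements: Proof of localization}

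Let the fermions be free, with an arbitrary potential $W=\sum_x\varepsilon_xn_x$, and assume
\begin{equation}
\gamma>\gamma_0\equiv8dJ .
\end{equation}
For $0\le\lambda<\sqrt{\gamma(\gamma-\gamma_0)}$, the number $\theta_\lambda=\gamma_0\gamma/(\gamma^2-\lambda^2)$ is less than one. We will prove that, for all $L$ and $T$,
\begin{align}
\overline{S(T)}&\le\frac{2\ln2}{1-\theta_\lambda}\,L^de^{-\lambda T},\qquad T^*\le\frac1{2\sqrt{\gamma(\gamma-\gamma_0)}}, &&\text{ensemble (a)},\label{eq:locT}\\
\overline{|\C_{xy}|}&\le\frac{\theta_0^{|x-y|}}{1-\theta_0}, &&\text{ensembles (a), (b)},\label{eq:locC}\\
\overline{S_A}&\le\frac{\ln2}{d}\,\frac{\theta_0}{(1-\theta_0)^2}\,|\partial A|, &&\text{ensemble (b)}.\label{eq:locS}
\end{align}
Here $S$ is the entropy of the whole system, $|x-y|$ is the lattice distance, and $|\partial A|$ is the number of bonds leaving an arbitrary region $A$.

The hopping acts at all times, so measurements never cut space-time into pieces, and the percolation argument for circuits \cite{Skinner} is not available. We instead sum over paths, in the spirit of the bounds of Fisher for the Ising model \cite{Fisher} and of Aizenman and Molchanov for Anderson localization \cite{AM}. The Born rule makes this possible because it cancels the denominator of a Green's function.

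\paragraph{Reduction to Green's functions.}
Let $K$ be the product of unitaries and projectors along a trajectory. For ensemble (a), define
\begin{equation}
F_{xy}=\frac{\Tr(\psi_xK\psi_y^\dagger K^\dagger)}{\Tr KK^\dagger}.
\end{equation}
An invertible Gaussian $K$ satisfies $K\psi_y^\dagger=\sum_x\psi_x^\dagger M_{xy}K$ for some matrix $M$. Then $G=MM^\dagger(1+MM^\dagger)^{-1}$ and $F=(1-G)M$, so that $FF^\dagger=G(1-G)$. By continuity this also holds when $K$ contains projectors.

The binary entropy of an occupation $p$ is at most $2\ln2\sqrt{p(1-p)}$. Also, the trace norm of a matrix is at most the sum of the moduli of its entries. Therefore
\begin{equation}
\sqrt{\C^{(2)}}\le\sum_{xy}|F_{xy}|,\qquad S\le2\ln2\sum_{xy}|F_{xy}|,\qquad S_A\le2\ln2\sum_{x\in A,\,y\notin A}|G_{xy}| .
\label{eq:reduce}
\end{equation}
The last inequality is for pure states, where $G^2=G$ gives $G_{AA}(1-G_{AA})=G_{A\bar A}G_{A\bar A}^\dagger$. A similar step gives the area law for disordered fermions \cite{PS}. Finally, $|\C_{xy}|=|G_{xy}|^2\le|G_{xy}|$ for $x\ne y$.

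The Born weight of a trajectory is $2^{-N}\Tr KK^\dagger$. Hence
\begin{equation}
\overline{|F_{xy}|}=\mathbb E\sum_{\{s\}}2^{-N}\left|\Tr(\psi_xK\psi_y^\dagger K^\dagger)\right| ,
\label{eq:Fav}
\end{equation}
where $\mathbb E$ averages over the positions and times of the measurements.

\paragraph{Path of the mismatch.}
We expand $K$ and $K^\dagger$ in powers of $J$. For finite $L$ and $T$ the series converges absolutely. Each term is a pair of bitstring histories, $n^+(t)$ for $K$ and $n^-(t)$ for $K^\dagger$, which change by nearest-neighbor hops at distinct times.

Consider the mismatch $m=n^+-n^-$. It vanishes at every measurement point, because both histories agree with the outcome. At $t=0$ it equals $+1$ at $y$ and zero elsewhere. At $t=T$ it equals $+1$ at $x$ and zero elsewhere.

Call a maximal time interval on which a site has $m\ne0$ a \emph{segment}. Orient it forward in time if $m=+1$ and backward if $m=-1$. A hop lowers $m$ by one on a site, where exactly one oriented segment ends. It raises $m$ by one on a neighboring site, where exactly one segment begins. The segments therefore form closed loops and a single open path $\Gamma$ from $(y,0)$ to $(x,T)$. A path with $n$ hops is specified by a lattice walk of $n$ steps, the times of the hops, and the history ($+$ or $-$) in which each hop occurs.

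\paragraph{Resummation at a fixed path.}
A pair of histories has the open path $\Gamma$ if and only if it contains the hops of $\Gamma$ and has the prescribed occupations $(n^+,n^-)=(1,0)$ or $(0,1)$ throughout each segment of $\Gamma$. These conditions restrict $n^+$ and $n^-$ separately. The sum of all such terms is thus, up to a phase,
\begin{equation}
J^n\,dt_1\cdots dt_n\,\Tr(\psi_xK_+\psi_y^\dagger K_-^\dagger).
\end{equation}
The operators $K_\pm$ are obtained from $K$ by three changes. The hopping to and from a site is switched off during its segments, projectors onto the prescribed occupations are inserted, and an operator $\psi^\dagger\psi$ is inserted for each prescribed hop.

The modified Hamiltonian is Hermitian, and the insertions have norm at most one and do not depend on the outcomes. Hence $\sum_{\{s\}}K_\pm^\dagger K_\pm\le\mathbb I$. The Cauchy-Schwarz inequality then gives
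\begin{equation}
\sum_{\{s\}}2^{-N}\left|\Tr(\psi_xK_+\psi_y^\dagger K_-^\dagger)\right|\le1 .
\label{eq:CS}
\end{equation}
Moreover, the left-hand side vanishes if any measurement falls on $\Gamma$. The segments do not overlap, so the probability that none does is $\exp(-\gamma\sum_{i=0}^n|\tau_i|)$, where $\tau_i$ are their signed durations.

\paragraph{Sum over paths.}
Since $\sum_i\tau_i=T$, this probability equals $e^{-\lambda T}\prod_ie^{-\gamma|\tau_i|+\lambda\tau_i}$. We bound the last factor of the product by one. The integral of each of the other $n$ factors is at most $2\gamma/(\gamma^2-\lambda^2)$. Including the two choices of history for each hop, a given lattice walk contributes at most $e^{-\lambda T}(\theta_\lambda/2d)^n$ to Eq.~\eqref{eq:Fav}. There are $(2d)^n$ walks starting from $y$, so
\begin{equation}
\sum_x\overline{|F_{xy}|}\le\frac{e^{-\lambda T}}{1-\theta_\lambda}.
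\end{equation}
Together with Eq.~\eqref{eq:reduce} and $\overline{\ln\C^{(2)}}\le2\ln\overline{\sqrt{\C^{(2)}}}$, this proves Eq.~\eqref{eq:locT}.

For $G_{xy}$ with $x\ne y$, we expand $\Tr(\psi_y^\dagger\psi_xK\rho_0K^\dagger)$ in the same way. In ensembles (a) and (b), $\rho_0$ is diagonal, so $m=0$ at $t=0$ and the path runs from $(y,T)$ to $(x,T)$. The analog of Eq.~\eqref{eq:CS} follows from $\sum_{\{s\}}\Tr K_\pm\rho_0K_\pm^\dagger\le1$. Each walk of $n$ steps from $y$ to $x$ thus contributes at most $(\theta_0/2d)^n$ to $\overline{|G_{xy}|}$.

Such walks have $n\ge|x-y|$, which gives Eq.~\eqref{eq:locC}. A walk that enters $A$ crosses a boundary bond at one of its $n$ steps, so there are at most $n|\partial A|(2d)^{n-1}$ of them. Summing over $n$ and using Eq.~\eqref{eq:reduce} gives Eq.~\eqref{eq:locS}.

Any MIPT of this model therefore has $\gamma_c\le8dJ$. In $d=2$ the bound is $16J$, while the numerical value is $\gamma_c\approx2.85J$ \cite{PM}.

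\section{Summary and outlook}
\label{sec:summary}

We have studied the dynamics of monitored lattice fermions directly in the microscopic model. The finite-time correlation functions of Ref.~\cite{PM}, obtained there as approximations for weakly monitored free fermions, are upper bounds for all parameters and all density-density interactions. They are saturated for rare measurements, with a controlled error. For the purification time, the predicted $L^d$ scaling cannot be exceeded at any rate. For $\gamma>8dJ$ this time is bounded independently of $L$, and the entanglement obeys an area law.

We close with the limitations of these results and the problems they suggest.

\begin{itemize}
\item[(i)] We have no lower bound at long times. The existence of the delocalized phase for $d>1$ and the critical scaling $T^*\propto L$ still rest on the NLSM and on numerics.

\item[(ii)] The window $\gamma T\ll\delta^{-1/6}$ grows only as a small power of $J/\gamma$. The NLSM suggests that Eq.~\eqref{eq:PM} stays accurate for much longer.

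\item[(iii)] A linear estimator cannot see weak localization. Estimators that are nonlinear in the record may give a route to proving that $\C(q,\infty)/q\to0$ in $d=1$ at every $\gamma$.

\item[(iv)] For $\gamma\le8dJ$, our bound on the von Neumann entropy has one more logarithm than those on the charge variance and the R\'enyi entropy. We expect that it can be removed.
\end{itemize}

\appendix

\section{Riccati equation and its diffusive limit}
\label{app:riccati}

Here we prove Eq.~\eqref{eq:kinlower} and the left inequality in Eq.~\eqref{eq:twosided}.

\paragraph{Variational formula.}
For a complex function $f(t)$, let $a_t\in V_q$ solve
\begin{equation}
\dot a=-i\Omega a+2\gamma(1-\Pi)a+\gamma fe_q .
\label{eq:a}
\end{equation}
Write $a=ue_q+B$ with $B=(1-\Pi)a$, and define
\begin{equation}
\Phi[f]=\kappa|u(0)|^2+\Vert B_0\Vert^2+\int_0^Tdt\left(4\gamma\Vert B\Vert^2+\gamma|f|^2\right).
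\end{equation}
By Eq.~\eqref{eq:riccati}, the Hermitian operator $\mathcal P=1-R^0$ obeys
\begin{equation}
\dot{\mathcal P}=-i[\Omega,\mathcal P]+4\gamma(1-\Pi)-2\gamma\{1-\Pi,\mathcal P\}-\gamma\mathcal P\Pi\mathcal P .
\end{equation}
It follows that $\partial_t(a,\mathcal Pa)=4\gamma\Vert B\Vert^2+\gamma|f|^2-\gamma|f-(e_q,\mathcal Pa)|^2$. For a fixed final value $a_T$, this means
\begin{equation}
(a_T,\mathcal P_Ta_T)=\min_f\Phi[f].
\end{equation}
The minimum is non-negative. For $f=0$ we have $\partial_t\Vert a\Vert^2=4\gamma\Vert B\Vert^2$, so $\Phi[0]\le\Vert a_T\Vert^2$. Hence $0\le R^0\le1$, and the solution of Eq.~\eqref{eq:riccati} exists for all times.

From now on $a_T=e_q$, so that $4\C_{\rm kin}=\min\Phi$. Apply Eq.~\eqref{eq:estimator} to the Hermitian and anti-Hermitian parts of $\sum_{xy}a_{xy}(2\psi_x^\dagger\psi_y-\delta_{xy})$, the latter divided by $i$. They solve Eq.~\eqref{eq:O} with $f_x$ equal to the real and imaginary parts of $fe^{iq\cdot x}$. Adding the two inequalities gives $4\C\le\Phi[f]$ for every $f$. Thus $\C\le\C_{\rm kin}$.

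\paragraph{Lower bound.}
Let $q\ne0$, $j=i\Omega e_q$, and $b=(j,B)$. We have $\Vert j\Vert=w$ and $(j,e_q)=0$. On $V_q$, $\Vert\Omega\Vert\le4J\sum_\mu|\sin(q_\mu/2)|\le\sqrt{2d}\,w$. Equation~\eqref{eq:a} gives
\begin{equation}
\dot u=b+\gamma f,\qquad\dot b=-w^2u+2\gamma b-i(j,\Omega B).
\end{equation}
Take $(p,r)=(\cosh wt,\sinh wt)$ for $\kappa=1$ and $(p,r)=(\sinh wt,\cosh wt)$ for $\kappa=0$. Set $I=pu+rb/w$. Then $I(T)=p(T)$ and $|I(0)|^2\le\kappa|u(0)|^2+\Vert B_0\Vert^2$. The terms containing $u$ cancel in $\dot I$, leaving
\begin{equation}
|\dot I|\le\gamma p\,|f|+\left(2wp+2\gamma r+\Vert\Omega\Vert r\right)\Vert B\Vert .
\end{equation}
Put $\vartheta=w/\gamma+\Vert\Omega\Vert/2\gamma$, which is at most $(2+\sqrt{2d})\tilde q\ell_0$. The Cauchy-Schwarz and triangle inequalities give
\begin{equation}
p(T)^2\le\Phi[f]\left[1+\gamma(1+\vartheta)^2\int_0^T(p^2+r^2)\,dt\right].
\end{equation}
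The integral equals $p(T)r(T)/w$, which is at least $T$. Since $wp(T)/\gamma r(T)=4\C_{\rm diff}$, Eq.~\eqref{eq:kinlower} follows. At $q=0$ it follows directly from $4\C_{\rm kin}=\kappa/(1+\gamma T)$.

\section{Self-averaging for rare measurements}
\label{app:self}

Here we prove the right inequality in Eq.~\eqref{eq:twosided}. The letter $c$ denotes absolute constants, and $\rms{M}=(\overline{\Vert M\Vert^2})^{1/2}$ for a random matrix $M$. A \emph{contraction} is a deterministic matrix of operator norm at most one.

A Gaussian state is described by $Z=2G-1$, which has operator norm at most one. Define $Ra=ZaZ$, so that $\Vert Ra\Vert\le\Vert a\Vert$. Wick's theorem gives $4\C=1-\overline{(e_q,R_Te_q)}$. We must therefore compare $R$ with $R^0$. The free evolution of a matrix is $\U_ta=U_taU_t^\dagger$.

\paragraph{Exact drift.}
For a measurement at $x$, put $z=Z_{xx}$ and $|\zeta\rangle=(Z-z)|x\rangle$. Note that $\langle\zeta|\zeta\rangle\le1-z^2$. The outcome $s$ has probability $(1+sz)/2$, and by Wick's theorem
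\begin{equation}
Z'=Z-o+\xi m,\qquad o=|\zeta\rangle\langle x|+|x\rangle\langle\zeta|,\qquad m=(1-z^2)|x\rangle\langle x|-|\zeta\rangle\langle\zeta|,\qquad\xi=\frac{s}{1+sz}.
\end{equation}
The variable $\xi$ has mean zero and variance $1/(1-z^2)$. If $|z|=1$ the state does not change, and ratios of the form $0/0$ below are set to zero.

Let $D=\Pi Z$ and $\tilde Z=Z-D$. Since $\sum_xo=2\tilde Z$, the measurements give $Z$ the drift $-2\gamma(Z-D)$. They give $Ra$ a drift equal to $\gamma$ times
\begin{align}
\sum_x\Big(-oaZ-Zao+oao+\frac{mam}{1-z^2}\Big)={}&-2\tilde ZaZ-2Za\tilde Z+(1-D^2)\Pi a+\Pi(\tilde Za\tilde Z)\nonumber\\
&+\tilde Z\Big[\Pi a+\frac{\Pi(\tilde Za\tilde Z)}{1-D^2}\Big]\tilde Z+\big[\tilde Z,\Pi[a,Z]\big].
\label{eq:drift}
\end{align}
Dropping $D$ and $\Pi[a,Z]$ leaves $[-4R+(1+R)\Pi(1+R)]a$, which is the drift in Eq.~\eqref{eq:riccati}.

For a contraction $a$, the matrix $\Pi(\tilde Za\tilde Z)/(1-D^2)$ has operator norm at most one, because $\langle\zeta|\zeta\rangle\le1-z^2$. Each dropped term is thus a product of matrices of bounded operator norm and one factor $D$, $\Pi(aZ)$, or $\Pi(Za)$. Their sum $\mathcal R(a)$ satisfies
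\begin{equation}
\rms{\mathcal R(a)}\le c\,\eta(t),\qquad\eta(t)=\sup_{\text{contractions }a'}\rms{\Pi(a'Z_t)} .
\end{equation}

\paragraph{Dispersion of the noise.}
The jump $Z'-Z$ is a sum of two terms $\lambda|\alpha\rangle\langle\alpha|$ with unit vectors $\alpha$ and $|\lambda|\le2$. The jump of $Ra$ is $(Z'-Z)aZ'+Za(Z'-Z)$. It is a sum of four terms of the form $|\alpha\rangle\langle\beta|$ or $|\beta\rangle\langle\alpha|$ with $\Vert\beta\Vert\le2$. Each such term obeys
\begin{equation}
\big\Vert\Pi\,\U_t(|\beta\rangle\langle\alpha|)\big\Vert^2=\frac1N\sum_y|(U_t\beta)_y|^2|(U_t\alpha)_y|^2\le\frac4N\Vert U_t\alpha\Vert_\infty^2 ,
\label{eq:rankone}
\end{equation}
where $\Vert\cdot\Vert_\infty$ is the largest modulus of a component. The noise, that is, the sum of the jumps minus their drift, is a martingale. Its mean square is the mean sum of the squared jumps, so Eq.~\eqref{eq:rankone} controls it.

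The initial state is treated in the same way. In ensemble (a), $Z_0=0$. In ensembles (b) and (c), $Z_0=\sum_\alpha s_\alpha|\alpha\rangle\langle\alpha|$ with an orthonormal basis and independent signs. Put $\Delta=R-R^0$. For $a\in V_q$,
\begin{equation}
\Delta_0a=\sum_{\alpha\ne\beta}s_\alpha s_\beta a_{\alpha\beta}|\alpha\rangle\langle\beta| ,
\end{equation}
which has mean zero. For a contraction, $\sum_\beta|a_{\alpha\beta}|^2\le1$. Averaging over the signs then shows that both $\rms{\Pi(a\,\U_tZ_0)}^2$ and $\rms{\Pi\,\U_t\Delta_0a}^2$ are at most $(2/N)\sum_\alpha\Vert U_t\alpha\Vert_\infty^2$.

We collect the vectors $\alpha$ from all jumps and from the initial state, denote the times at which they appear by $t_\alpha$, and define
\begin{equation}
\mu(t)^2=\frac1N\,\overline{\sum_{t_\alpha\le t}e^{-2\gamma(t-t_\alpha)}\Vert U_{t-t_\alpha}\alpha\Vert_\infty^2}.
\end{equation}
To bound $\mu$ we use the duality argument behind Strichartz estimates \cite{KT}. Fix $\alpha$, let $y(t)$ be a site where $|U_t\alpha|$ is largest, and put $|\omega_t\rangle=\sqrt\gamma\,e^{-\gamma t}U_t^\dagger|y(t)\rangle$. The integral of $|\langle\omega_t|\alpha\rangle|^2$ is at most the norm of the kernel $\langle\omega_t|\omega_{t'}\rangle$. By the Schur test,
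\begin{equation}
\gamma\int_0^\infty e^{-2\gamma t}\Vert U_t\alpha\Vert_\infty^2\,dt\le\sup_t\int_0^\infty|\langle\omega_t|\omega_{t'}\rangle|\,dt'\le\delta .
\end{equation}
The mean number of vectors up to time $T$ is at most $N(1+2\gamma T)$. Hence
\begin{equation}
\gamma\int_0^T\mu^2dt\le(1+2\gamma T)\,\delta,\qquad\gamma\int_0^T\mu\,dt\le c\,(1+\gamma T)\sqrt\delta .
\label{eq:mu}
\end{equation}

\paragraph{Local terms.}
Let $\chi(t)=2\gamma e^{-2\gamma t}$, and let $*$ denote convolution on $[0,t]$. Two facts follow by Laplace transformation. The convolution powers of $2\gamma e^{-4\gamma t}$ sum to $\chi$, and the convolution powers of $\chi$ sum to the constant $2\gamma$.

We integrate the equation for $Z$ with the propagator $e^{-2\gamma t}\U_t$, treating $2\gamma D$ and the noise as sources. The estimates above give $\eta\le c\mu+\chi*\eta$. Iteration yields $\eta(t)\le c\mu(t)+c\gamma\int_0^t\mu$, and so
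\begin{equation}
\gamma\int_0^T\eta\,dt\le c\,(1+\gamma T)^2\sqrt\delta .
\label{eq:eta}
\end{equation}

\paragraph{Stability of the Riccati equation.}
Let $a\in V_q$ be a contraction. Subtracting Eq.~\eqref{eq:riccati} from the equation for $R$ gives
\begin{align}
\Delta_{t_1}a={}&e^{-4\gamma t_1}\U_{t_1}\Delta_0a_0+\text{noise}\nonumber\\
&+\gamma\int_0^{t_1}dt_2\,e^{-4\gamma(t_1-t_2)}\,\U_{t_1-t_2}\Big\{\big[(1+R)\Pi\Delta+\Delta\Pi(1+R^0)\big]_{t_2}a_{t_2}+\mathcal R(a_{t_2})\Big\}.
\label{eq:duhamel}
\end{align}
Here $a_{t_2}=\U_{t_2-t_1}a$ is again a contraction in $V_q$, and the noise is integrated with the same propagator. We have $\Vert1+R\Vert\le2$. Also, $\Pi(1+R^0)a_{t_2}$ equals the contraction $e_q$ times a deterministic number of modulus at most two.

For $t_1\le t$, define
\begin{equation}
\epsilon_t(t_1)=\sup_a\rms{\Pi\,\U_{t-t_1}\Delta_{t_1}a},\qquad\epsilon(t)=\epsilon_t(t),\qquad\bar\epsilon(t)=\sup_a\big\Vert\overline{\Delta_ta}\big\Vert ,
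\end{equation}
with suprema over contractions in $V_q$. Applying $\Pi\,\U_{t-t_1}$ to Eq.~\eqref{eq:duhamel} gives
\begin{gather}
\epsilon_t(t_1)\le c\,\nu_t(t_1)+2\gamma\int_0^{t_1}dt_2\,e^{-4\gamma(t_1-t_2)}\left[\epsilon+\epsilon_t+c\eta\right](t_2),\\
\nu_t(t_1)^2=\frac1N\,\overline{\sum_{t_\alpha\le t_1}e^{-8\gamma(t_1-t_\alpha)}\Vert U_{t-t_\alpha}\alpha\Vert_\infty^2}.
\end{gather}
Iterating in $\epsilon_t$ at fixed $t$, we get $\epsilon_t\le c\nu_t+c\,\chi*\nu_t+y$, where $y=\chi*(\epsilon+c\eta)$. At $t_1=t$ we have $\nu_t\le\mu$ and $(\chi*\nu_t)^2\le\chi*\nu_t^2\le\mu^2$. Thus $\epsilon\le c\mu+y$, and therefore $y\le\chi*(c\mu+c\eta+y)$. A second iteration gives
\begin{equation}
y(T)\le c\gamma\int_0^T(\mu+\eta)\,dt .
\end{equation}

Finally, we average Eq.~\eqref{eq:duhamel}. The initial term and the noise have mean zero, so
\begin{equation}
\bar\epsilon(t_1)\le2\gamma\int_0^{t_1}dt_2\,e^{-4\gamma(t_1-t_2)}\left[\epsilon+\bar\epsilon+c\eta\right](t_2).
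\end{equation}
Iteration gives $\bar\epsilon\le y$. With Eqs.~\eqref{eq:mu} and \eqref{eq:eta}, we conclude that
\begin{equation}
4\,|\C-\C_{\rm kin}|\le\bar\epsilon(T)\le c\,(1+\gamma T)^2\sqrt\delta ,
\end{equation}
which completes the proof of Eq.~\eqref{eq:twosided}.

\end{document}
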